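\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\PDE}{\textsc{PDE}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\nxt}{succ}
\DeclareMathOperator{\prv}{pred}
\DeclareMathOperator{\low}{low}

\title{Extending Planar Drawings\\ within a Constant Factor of the Fewest Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a subgraph $H$ of a planar graph $G$ has been drawn with straight-line edges, and that the drawing has to be completed without crossings. Deciding whether this can be done without bends is NP-hard, and the known general constructions only guarantee $O(|V(H)|)$ bends per edge, even if none is needed. In this paper, we show that, once the isotopy class of the extension is prescribed, the number of links (straight-line segments) can be optimized up to an absolute constant factor $c$, on all edges at once. Given a budget $b(e)$ for every edge, our polynomial-time algorithm either correctly reports that the budgets cannot be met, or draws every edge $e$ with at most $c\cdot b(e)$ links. There is no restriction on $G$, on $H$, or on the drawing of $H$.

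If $H$ is connected, the isotopy class is determined by the planar embedding of $G$. Hence, at fixed embedding, we can either rule out a straight-line extension or construct an extension with $O(1)$ bends per edge. This covers every plane graph whose outer cycle is drawn as an arbitrary simple polygon. We also obtain constant-factor approximations for minimum-link subdivisions and for minimum-link homotopic wire routing among obstacles. The proof combines a linear program on the universal cover of the free space with a Helly-type theorem: disjoint monotone curves that can be straightened two at a time can be drawn all together with $O(1)$ bends each.
\end{abstract}

\section{Introduction}\label{se:intro}

Two recurring requirements in Graph Drawing are that edges should have few bends and that a given part of the drawing should be left untouched. Extension problems have been considered for orthogonal drawings~\cite{ARS}, for upward drawings~\cite{DDF}, and for many other styles. If edges may be arbitrary curves, the existence of a planar extension can be tested in linear time~\cite{ABF}. If they are polygonal lines, the worst case is understood as well. Generalizing a theorem of Pach and Wenger~\cite{PW}, Chan et al.~\cite{CFG} proved that a straight-line drawing $\Gamma_H$ of a subgraph $H$ extends to any planar embedding of $G$ that agrees with it, with at most $72|V(H)|$ bends per edge. Linearly many bends are sometimes necessary~\cite{PW}. Such a bound, however, can be very far from what a given instance needs.

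Much less is known about individual instances. The question whether no bends are needed is the \textsc{Partial Drawing Extensibility} problem (\PDE). Patrignani~\cite{Pat} showed that it is NP-hard, and Lubiw, Miltzow, and Mondal~\cite{LMM} showed that a variant is $\exists\mathbb R$-complete. The positive results restrict either the geometry or the graph. Results of the first kind concern convex~\cite{Tut} or star-shaped~\cite{HN} outer polygons and convex partial drawings~\cite{MNR}. Among those of the second kind, Ophelders et al.~\cite{ORSV} characterized the graphs that can be drawn inside every polygon, and Angelini et al.~\cite{AKL} showed how to test whether the chords of a polygon can be drawn with one bend each; they asked about more bends. Recently, Andreola et al.~\cite{ACD} solved \PDE\ in polynomial time when $H$ is biconnected, the embedding is fixed, and only paths of length~$2$ are missing. They left open the case of an arbitrary embedded graph $G$ with $H$ connected, and singled out that of a triangulation whose outer cycle is a prescribed simple polygon.

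The same problem appears in Computational Geometry under the heading of minimum-link paths. A single path can be optimized efficiently, in a simple polygon~\cite{Sur} or in a given homotopy class~\cite{HS}. The difficulty comes from forbidding crossings. Guibas, Hershberger, Mitchell, and Snoeyink~\cite{GHMS} proved that it is NP-hard to simplify a subdivision inside a polygonal region so that it has the fewest links, and Bastert and Fekete~\cite{BF} proved NP-hardness for disjoint wires. Gupta and Wenger~\cite{GW} approximated the total number of links within a constant factor for disjoint paths joining vertices of a simple polygon. Among obstacles, Speckmann and Verbeek~\cite{SV} obtained an $O(\kappa)$-approximation for homotopic paths restricted to $\kappa$ directions. These two algorithms, which are the results closest to ours, both deal with paths whose ends are fixed.

\paragraph{Our Contributions.}
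We give a constant-factor approximation for arbitrary planar graphs, among arbitrary predrawn vertices and edges, in a prescribed isotopy class. The vertices outside $H$ are free to move, the directions of the links are unrestricted, and the guarantee holds for every single edge (Theorem~\ref{th:budgets}). It follows that both the total number of links and the maximum number of links per edge can be approximated within a constant factor (Theorem~\ref{th:approx}).

For connected $H$, no isotopy class has to be specified besides the embedding (Theorem~\ref{th:connected}). Thus, on the instances left open in~\cite{ACD}, we can in polynomial time either certify that no straight-line extension exists, or find an extension with $O(1)$ bends per edge. This does not decide \PDE\ exactly. To the best of our knowledge, however, no guarantee independent of the size of $H$ was known, even for a triangulation inside a simple polygon.

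Our proofs rely on the following techniques. A linear program on the universal cover of the faces of $\Gamma_H$ decides where the vertices go and where the edges bend. It only takes into account conflicts between two links. A Helly-type theorem (Theorem~\ref{th:helly}) shows that all larger conflicts can be resolved with a constant number of bends per link. Universal covers were used for link problems in~\cite{HS}. We also borrow McShane's formula for extending Lipschitz functions~\cite{McS}, the layering idea behind Suri's window partition~\cite{Sur}, and the fact that disjoint curves do not cross when pulled taut (see, e.g.,~\cite{EKL}).

\section{Preliminaries}\label{se:preliminaries}

In this section, we define the problem and the combinatorial description of drawings that we use.

Graphs may have loops and parallel edges. All drawings are planar, and their edges are polygonal lines, whose segments are called \emph{links}. Input coordinates are rational, and running times count bit operations. We identify an $x$-monotone curve with the function of which it is the graph; its \emph{range} is its projection on the $x$-axis. A pointwise maximum or minimum of functions is taken over those that are defined at the point in question.

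\paragraph{Instances and redrawings.}
An \emph{instance} is a triple $\langle G,H,\Gamma\rangle$, where $H$ is a non-empty subgraph of $G$ and $\Gamma$ is a drawing of $G$ whose restriction $\Gamma_H$ to $H$ is straight-line. Let $k=|V(H)|$ and $E'=E(G)\setminus E(H)$. A \emph{redrawing} is a drawing obtained from $\Gamma$ by an isotopy of the plane that fixes $\Gamma_H$ pointwise. We only count the links of the edges in $E'$.

\medskip\noindent
\textsc{Minimum-Link Extension}: Given an instance, find a redrawing that minimizes the total number of links, or one that minimizes the maximum number of links of an edge.

\medskip
We use the following standard facts.
\begin{itemize}
\item[(T1)] On a compact orientable surface, two simple proper arcs that are homotopic with fixed ends are related by an isotopy of the surface that fixes its boundary. A null-homotopic simple closed curve bounds a disk~\cite{Eps}.
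\item[(T2)] A homeomorphism of a disk that fixes the boundary pointwise, and possibly one interior point, is isotopic to the identity through such homeomorphisms~\cite{FM}.
\item[(T3)] A simple internally triangulated plane graph whose outer cycle has no chord has a straight-line drawing for any prescribed convex drawing of that cycle, flat angles being allowed. It is obtained by solving a linear system~\cite{Tut,Flo}.
\end{itemize}

Edges can wind freely around an isolated vertex of $H$. The next lemma removes this possibility.

\begin{lemma}\label{le:isolated}
An instance can be transformed in polynomial time, adding at most $2|E'|$ loops, into one in which every isolated vertex of $H$ is isolated in $G$. Every redrawing of the old instance gives one of the new instance with the same numbers of links and with three links per added loop. Every redrawing of the new instance with $O(1)$ links per added loop gives, in polynomial time, one of the old instance with $O(1)$ additional links per edge.
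\end{lemma}

\begin{proof}
Let $v$ be isolated in $H$ but not in $G$, and choose an angle at $v$. Move the ends of all the edges at $v$ to a new nearby vertex $v'\notin V(H)$, so that $v$ lies in the chosen angle. In this angle, add a small triangular loop at $v'$ that encloses only $v$. The same operation can be applied to any redrawing. By (T2), applied to a small disk around $v$, the results are isotopic. Conversely, a loop with $O(1)$ links encloses a path from $v'$ to $v$ with $O(1)$ links, which is unique up to isotopy. Delete the loop, and lead the edges at $v'$ around $v'$ and then alongside this path to $v$.
\end{proof}

From now on, instances have the property in Lemma~\ref{le:isolated}. After a shear, the vertices of $H$ have distinct abscissae. The vertical lines through them are the \emph{gate lines}. A drawing is \emph{generic} if no link is vertical and no bend or vertex outside $H$ lies on a gate line. A small perturbation achieves this, and we assume that $\Gamma$ is generic.

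\paragraph{Doors and corridors.}
Let $\Omega=\mathbb R^2\setminus\Gamma_H$. A \emph{door} is a component of the intersection of $\Omega$ with a gate line. The doors cut $\Omega$ into convex \emph{cells}. A side of a cell on a gate line is either a single vertex of $H$ or contains one or two doors. The graph $D$ has a node for each cell and an edge for each door; it is homotopy equivalent to $\Omega$.

A \emph{corridor} is a walk in $D$ that has at least one door and does not backtrack; we identify it with its reverse. It is \emph{straight} if it is the sequence of doors crossed by a segment in $\Omega$. The line through such a segment is a \emph{transversal}, and the interval between the abscissae of the first and the last door is the \emph{range} of the corridor. Two corridors are \emph{compatible} if they are straight and have transversals $s$ and $s'$ such that $s\le s'$, or $s\ge s'$, on the whole intersection of their ranges. This can be tested by linear programming. A family of corridors is \emph{compatible} if any two of its members, equal or not, are compatible. Adding subcorridors of its members preserves this property.

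Let $\cC$ consist of the straight corridors and of the corridors obtained from them by appending one door. A straight corridor is determined by its first door, its last gate line, and the way in which a transversal partitions $V(H)$. Since lines induce $O(k^2)$ partitions, $\cC$ can be listed in polynomial time.

\paragraph{Placements.}
Let $\Sigma$ be the compact surface obtained from a large box by removing a thin open polygonal neighborhood of $\Gamma_H$ with no corner on a door. The doors cut $\Sigma$ into disks, one for each cell. Let $K$ be the graph $\Gamma\cap\Sigma$. Its edge set is $E'$. Its vertices are those of $G-H$, together with vertices of degree~$1$ on $\partial\Sigma$, called \emph{anchors}.

Let $\widetilde K$ be the preimage of $K$ in the universal cover of $\Omega$, taken component by component. The lifted cells and doors form a forest $T$, the universal cover of $D$, on which the deck transformations act freely. We regard a path of $T$ also as the corridor to which it projects. The \emph{home} $h(v)$ of a vertex $v$ of $\widetilde K$ is the node of $T$ that contains it.

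A \emph{placement} $\pi$ assigns to each vertex $v$ of $\widetilde K$ a node in the same tree as $h(v)$, commutes with deck transformations, and agrees with $h$ on the anchors. It is stored by listing the path from $h(v)$ to $\pi(v)$ for one lift $v$ of each vertex. For an edge $e=uv$, let $\pi(e)$ be the path of $T$ from $\pi(u)$ to $\pi(v)$. In particular, $h$ is a placement. Note that the definition does not involve planarity.

\section{Approximation Results}\label{se:results}

In this section, we state our main results and reduce them to three statements, which are proved in the next three sections.

\begin{theorem}\label{th:budgets}
There are a constant $c$ and a polynomial-time algorithm with the following property. Given an instance and a positive integer $b(e)$, in unary, for each $e\in E'$, the algorithm either correctly reports that no redrawing has at most $b(e)$ links on every edge $e$, or constructs a redrawing with at most $c\cdot b(e)$ links on every edge $e$.
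\end{theorem}

\begin{theorem}\label{th:approx}
Both versions of \textsc{Minimum-Link Extension} can be approximated within a constant factor in polynomial time.
\end{theorem}

\begin{theorem}\label{th:connected}
Let $G$ have a fixed planar embedding, and let $\Gamma_H$ be a straight-line drawing of a connected subgraph $H$ that agrees with it. Then Theorems~\ref{th:budgets} and~\ref{th:approx} hold with the embedding-preserving extensions of $\Gamma_H$ in place of the redrawings. In particular, in polynomial time one can either report that none of them is straight-line, or construct one with $O(1)$ bends per edge.
\end{theorem}

If we let $H$ consist of the boundaries of the obstacles and of the terminals, Theorem~\ref{th:approx} gives the following.

\begin{corollary}
The minimum number of links can be approximated within a constant factor in polynomial time for (i) a subdivision that may be deformed in the interior of a polygonal region with holes, and (ii) a set of disjoint wires with fixed terminals that may be deformed among point and polygonal obstacles.
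\end{corollary}

\paragraph{General strategy.}
We first compute a placement in which every edge runs through few corridors, any two of which are compatible. We then turn the placement into a planar drawing. Finally, we straighten this drawing.

\begin{lemma}\label{le:lp}
Given an instance and an integer $Z$ in unary, one can construct in polynomial time a system of linear inequalities, among whose variables there is a variable $\ell(e)\ge1$ for each $e\in E'$, such that:
\begin{itemize}
\item[(a)] if a redrawing has $\ell^*(e)$ links on each edge $e$, and at most $Z$ links in total, then the system has a solution with $\ell=\ell^*+4$;
\item[(b)] from any rational solution one can compute in polynomial time a compatible family $\cF$ and a placement $\pi$ such that each $\pi(e)$ is a concatenation of at most $2\ell(e)+1$ members of $\cF$.
\end{itemize}
\end{lemma}

A \emph{strand} of a drawing is an $x$-monotone part of an edge of $E'$ whose ends do not lie in doors. A set of strands is \emph{compatible} if the door sequences of those that cross some door form a compatible family.

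\begin{lemma}\label{le:planar}
Let $\cF$ be a compatible family and let $\pi$ be a placement such that each $\pi(e)$ is a concatenation of at most $t(e)$ members of $\cF$, where $t(e)\ge1$. One can compute in polynomial time a redrawing and a partition of each edge $e\in E'$ into $O(t(e))$ strands, so that the set of all the strands is compatible.
\end{lemma}

\begin{theorem}\label{th:helly}
Suppose that the edges of $E'$ in a redrawing are partitioned into a compatible set of strands. Then one can compute in polynomial time a redrawing in which every strand has $O(1)$ links.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th:budgets}--\ref{th:connected}]
For Theorem~\ref{th:budgets}, give budget $3$ to the loops of Lemma~\ref{le:isolated}, let $Z=\sum_e b(e)$, and add the constraints $\ell(e)\le b(e)+4$ to the system of Lemma~\ref{le:lp}. If there is no solution, the budgets cannot be met. Otherwise, Lemmas~\ref{le:lp} and~\ref{le:planar} and Theorem~\ref{th:helly} give a redrawing with $O(\ell(e))$ links on each edge $e$.

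For the maximum number of links, try the uniform budgets $1,2,\dots$ until a drawing is returned. For the total number, let $Z$ be the number of links of $\Gamma$, fix $\ell=7$ on the added loops, and minimize $\sum_e\ell(e)$. Since every edge needs a link, the minimum is within a constant factor of the optimum. This proves Theorem~\ref{th:approx}.

For Theorem~\ref{th:connected}, compute an embedding-preserving extension $\Gamma$ by the algorithm of Chan et al.~\cite{CFG} mentioned in Section~\ref{se:intro}. Any other such extension is the image of $\Gamma$ under an orientation-preserving homeomorphism of the plane that fixes $\Gamma_H$. As $H$ is connected, the faces of $\Gamma_H$ on the sphere are disks, one of which contains the point at infinity. By (T2), the embedding-preserving extensions are exactly the redrawings of $\Gamma$.
\end{proof}

\section{Placing the Vertices}\label{se:lp}

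In this section, we prove Lemma~\ref{le:lp}. The system has a variable $d(\gamma)$ for the number of bends spent inside a corridor $\gamma$, and a variable $\varphi(a,p)$ for the signed distance, measured in links, by which a vertex $a$ has passed a door $p$.

An oriented door $p$ of $T$ has a tail and a head, and its reverse is denoted by $\bar p$. A node of the same tree is \emph{beyond} $p$ if it lies on the side of the head, and \emph{behind} $p$ otherwise. We write $p\le q$ if a directed path of $T$ starts with $p$ and ends with $q$, and we denote this path by $[p,q]$. A vertex $a$ of $\widetilde K$ is a \emph{mark} of $p$ and of $\bar p$ if $h(a)$ is an end of $p$, or if $a$ is an end of an edge $e$ such that $h(e)$ contains $p$ or $\bar p$. The following is immediate from the definition.

\begin{observation}\label{ob:marks}
A path of $\widetilde K$ whose ends have their homes on different sides of $p$ contains a mark of $p$. If $p<q$, then every mark of $p$ is a mark of $q$ or has its home behind $q$, and every mark of $q$ is a mark of $p$ or has its home beyond $p$.
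\end{observation}

\paragraph{The linear program.}
Let $N$ be the number of links of $\Gamma$, let $L=k(N+5Z)$, and let $M=8L+|V(D)|+1$. The variables are $\ell(e)\ge1$ for $e\in E'$; $d(\gamma)\ge0$ for $\gamma\in\cC$, with $d(\gamma)=0$ if $\gamma$ is a single door; and $\varphi(a,p)\in[-M,M]$ for each oriented door $p$ and each mark $a$ of $p$. Pairs $(a,p)$ that differ by a deck transformation share their variable, so there are polynomially many variables. Let $\dist$ be the distance in $\widetilde K$ with edge lengths $\ell$; it is infinite between different components. The constraints are the following.
\begin{itemize}
\item[(L1)] \textbf{Conflict constraints:} $d(\gamma)+d(\gamma')\ge1$ whenever $\gamma,\gamma'\in\cC$, possibly equal, are not compatible.
\item[(L2)] \textbf{Distance constraints:} $\varphi(a,p)\ge d([p,q])+\varphi(b,q)-\dist(a,b)$ whenever $p\le q$, $[p,q]\in\cC$, $a$ is a mark of $p$, and $b$ is a mark of $q$.
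\item[(L3)] \textbf{Anchor constraints:} $\varphi(a,p)\ge\frac12$ and $\varphi(a,\bar p)\le-\frac12$ whenever $a$ is an anchor and $h(a)=\head p$.
\end{itemize}
Up to deck transformations, there are polynomially many constraints.

To make (L2) linear, we use the standard recurrence for shortest paths constrained by a context-free language (see~\cite{BJM}). Subdivide each edge $e$ of $K$ into parts that cross at most one door, and share $\ell(e)$ equally among them. Label each part by its oriented door, or by a neutral letter. Then $\dist(a,b)$ is the least length of a walk in $K$, between the projections of $a$ and $b$, whose label reduces to the path from $h(a)$ to $h(b)$ when neutral letters and factors $p\bar p$ are deleted. These labels are generated by a context-free grammar of polynomial size, in which each rule produces two nonterminals, one letter, or the empty word.

Introduce a variable $z(A,u,v)$ whenever some walk from $u$ to $v$ has a label generated by the nonterminal $A$; these triples are found by dynamic programming. Require $z(A,u,w)\le z(A',u,v)+z(A'',v,w)$ for each rule $A\to A'A''$. For the other rules, bound $z$ from above by the length of the corresponding edge or by $0$. By induction on derivations, each $z(A,u,v)$ is at most the least length of a corresponding walk, and these least lengths form a solution. Hence, $\dist(a,b)$ can be replaced in (L2) by a variable $z$.

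\paragraph{From a drawing to a solution.}
We prove (a). Consider a generic redrawing as in the statement. Let $\cF^*$ consist of all single doors and of the corridors crossed by subsegments of its links. This family is closed under subcorridors, and it is compatible because links do not cross.

Lift the isotopy to the universal cover. For each vertex $v$ that is not an anchor, let $\pi^*(v)$ be the cell in which $v$ ends up; on the anchors, let $\pi^*=h$. An edge incident to a vertex of $H$ remains, near that vertex, in the same angle of $\Gamma_H$, and this angle contains at most two doors. Hence, for $e=uv$, there is a walk from $\pi^*(u)$ to $\pi^*(v)$ formed by at most $\ell(e):=\ell^*(e)+4$ members of $\cF^*$. Since $T$ is a forest, the same holds for the path $\pi^*(e)$.

\begin{lemma}\label{le:near}
The placement $\pi^*$ can be modified, without changing the projections of the paths $\pi^*(e)$ to $D$, so that each $\pi^*(v)$ is within distance $7L+|V(D)|$ of $h(v)$ in $T$.
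\end{lemma}

\begin{proof}
The paths $h(e)$ and $\pi^*(e)$, over all $e\in E'$, have total length at most $L$. It therefore suffices to achieve distance $6L+|V(D)|$ for one vertex $v$ in each component $C$ of $\widetilde K$. If $C$ has an anchor, we are done. Otherwise, let $x=h(v)$ and $y=\pi^*(v)$. On $C$, we may compose $\pi^*$ with any deck transformation that commutes with the stabilizer of $C$, and change $\pi^*$ accordingly on the translates of $C$. If the stabilizer is trivial, this brings $y$ within distance $|V(D)|$ of $x$.

Otherwise, the stabilizer is generated by non-trivial elements $g_1,\dots,g_r$ that correspond to fundamental cycles of $K$. Each $g_i$ moves both $x$ and $y$ by at most $2L$. Thus, it translates by at most $2L$ along an axis that passes within distance $L$ of $x$ and of $y$. If $x$ and $y$ are more than $6L$ apart, all the axes share a path of length greater than $4L$. Invert some of the $g_i$ so that all of them translate forward along this path. Then $g_ig_j$ and $g_jg_i$ agree on its first node, and hence they are equal, as the action is free. So the stabilizer is abelian, and a power of $g_1$ brings $y$ within distance $4L$ of $x$.
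\end{proof}

For nodes $x,y$ of the same tree, let $\delta(x,y)$ be the least number of members of $\cF^*$ whose concatenation is the path from $x$ to $y$. Since $\cF^*$ is closed under subcorridors, $\delta$ is a metric. Moreover, if the path from $x$ to $y$ contains $p$, then
\begin{equation}\label{eq:cut}
\delta(x,y)\ge\delta(x,\head p)+\delta(\tail p,y)-1 .
\end{equation}
Define
\[
d([p,q])=\delta(\tail p,\head q)-1,\qquad
\theta_p(x)=\begin{cases}\delta(\tail p,x)-\frac12&\text{if $x$ is beyond $p$,}\\[2pt] \frac12-\delta(x,\head p)&\text{if $x$ is behind $p$,}\end{cases}
\]
and let $\varphi(a,p)=\theta_p(\pi^*(a))$.

The function $d$ takes non-negative integer values and vanishes only on $\cF^*$, which gives (L1). We have $|\theta_p(x)-\theta_p(y)|\le\delta(x,y)$, by the triangle inequality if $x$ and $y$ are on the same side of $p$, and by~\eqref{eq:cut} otherwise. For $p\le q$ we have $\theta_p(x)\ge d([p,q])+\theta_q(x)$, by~\eqref{eq:cut} if $x$ is behind $p$ or beyond $q$, and by the triangle inequality otherwise. Together with $\delta(\pi^*(a),\pi^*(b))\le\dist(a,b)$, this gives (L2). The constraints (L3) hold with equality, and $|\varphi|\le M$ by Lemma~\ref{le:near}. This proves (a).

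\paragraph{From a solution to a placement.}
We prove (b). Let $\cF=\{\gamma\in\cC: d(\gamma)<\frac12\}$. This family is compatible by (L1).

For $p\le q$, let $d^*(p,q)$ be the maximum of $\sum_i d([p_{i-1},p_i])$ over all sequences $p=p_0<\dots<p_t=q$ with every $[p_{i-1},p_i]$ in $\cC$. Such sequences exist, as $\cC$ contains all corridors with two doors. We extend $\varphi$ to all vertices by
\[
\Phi_p(v)=\sup\{\,d^*(p,q)+\varphi(b,q)-\dist(b,v)\;:\;q\ge p,\ b\text{ a mark of }q\,\}.
\]

\begin{lemma}\label{le:Phi}
If $a$ is a mark of $p$, then $\Phi_p(a)=\varphi(a,p)$. In general, $\Phi_p(v)<\infty$, and $\Phi_p(v)$ can be computed in time polynomial in the size of the solution and in the distance from $p$ to $h(v)$. If $h(v)$ is beyond $p$, then $\Phi_p(v)>-\infty$.
\end{lemma}

\begin{proof}
For the first statement, we show by induction on $t$ that
\[
\varphi(a,p)\ge\sum_{i=1}^t d([p_{i-1},p_i])+\varphi(b,q)-\dist(a,b)
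\]
for every sequence as above and every mark $b$ of $q$. For $t\le1$, this is (L2). For $t\ge2$, a shortest path from $a$ to $b$ contains a mark $a'$ of $p_1$, by Observation~\ref{ob:marks}. Add (L2) for $a,a'$ to the inductive inequality for $a',b$.

By definition, $\Phi_p(v)$ is the larger of
\[
\max_{a\text{ mark of }p}\big(\varphi(a,p)-\dist(a,v)\big)
\qquad\text{and}\qquad
\max_{q>p,\ [p,q]\in\cC}\big(d([p,q])+\Phi_q(v)\big).
\]
If $h(v)$ is behind $p$, then every path from $v$ to a mark of a door $q>p$ contains a mark of $p$. By the first statement, the second term can then be omitted. The recursion is thus needed only for the doors on the path from $p$ to $h(v)$, which proves the second statement. For the third one, take $b=v$ and the door $q\ge p$ whose head is $h(v)$.
\end{proof}

By Lemma~\ref{le:Phi}, the difference $\psi_p(v)=\Phi_p(v)-\Phi_{\bar p}(v)$ is well defined in $[-\infty,\infty]$. The definition of $\Phi$ gives $\Phi_p\ge d^*(p,q)+\Phi_q$ for $p\le q$, and $\Phi_p(v)\le\Phi_p(u)+\ell(uv)$ for every edge $uv$. Since $d^*(\bar q,\bar p)=d^*(p,q)$, we obtain
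\begin{equation}\label{eq:psi}
\psi_{\bar p}=-\psi_p,\qquad \psi_p\ge\psi_q+2d^*(p,q),\qquad \psi_p(v)\le\psi_p(u)+2\ell(uv).
\end{equation}

For one lift $v$ of each vertex of $K$, start at $h(v)$, and cross a door $p$ leaving the current node as long as there is one with $\psi_p(v)>0$. By~\eqref{eq:psi}, the walk does not backtrack. At its first door we have $\psi_p(v)\le 2M$, since $v$ is a mark of that door. Any $k+1$ consecutive doors contain a non-straight member of $\cC$, on which $d\ge\frac12$. Thus, the value of $\psi$ drops by at least $1$ every $k$ steps, and the walk stops after $O(kM)$ steps. Let $\pi(v)$ be its last node, and extend $\pi$ to the other lifts by deck transformations. By (L3), anchors do not move, so $\pi$ is a placement.

Consider an edge $e=uv$ with $\pi(u)\neq\pi(v)$, and let $\pi(e)=[p,q]$. By the stopping rule, $\psi_p(u)\le0\le\psi_q(v)$. Hence,
\[
2d^*(p,q)\le\psi_q(v)+2d^*(p,q)\le\psi_p(v)\le\psi_p(u)+2\ell(e)\le2\ell(e).
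\]
Starting from $p$, follow $\pi(e)$ up to the first door $p_1$ with $[p,p_1]\notin\cF$. Then $[p,p_1]\in\cC$ and $d([p,p_1])\ge\frac12$. Cut the path just before $p_1$ and repeat from $p_1$. Since $d^*(p,q)\le\ell(e)$, at most $2\ell(e)$ cuts are made. This concludes the proof of Lemma~\ref{le:lp}.

\section{Restoring Planarity}\label{se:planar}

In this section, we prove Lemma~\ref{le:planar}. We may assume that $\cF$ is closed under subcorridors. The idea is to keep the graph in place, to reroute the doors so that they cross it as prescribed by $\pi$, and then to move the doors back.

\paragraph{Rerouting the doors.}
Triangulate $\Sigma$ so that a subdivision of $K$ is a subcomplex, no vertex lies on a door, and each boundary edge meets at most one door. Extend $\pi$ to the lifted triangulation: the subdivision vertices of an edge $uv$ of $K$ go to $\pi(u)$, and every other new vertex goes to the cell that contains it. On each edge $ab$ of the triangulation, mark one point for each door on the path from $\pi(a)$ to $\pi(b)$, in order. On boundary edges, use the actual ends of the doors.

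The three paths of a lifted triangle form a subtree of $T$ with at most three leaves, and each door of this subtree lies on exactly two of them. Join corresponding points by pairwise disjoint arcs in the triangle. The arcs that belong to a door $p$ of $D$ glue into a simple arc $p'$, with the same ends as $p\cap\Sigma$, and into some simple closed curves. All these curves are pairwise disjoint and have polynomial total size.

There is a continuous map $\mu\colon\Sigma\to\Sigma$ that fixes $\partial\Sigma$ and sends each curve into its door and each remaining region of a triangle into its cell. It is obtained by extending over vertices, edges, arcs, and regions in turn, which is possible because doors and cells are contractible. By construction, $\mu$ has a lift that fixes the boundary and commutes with deck transformations. Since the components of the universal cover are contractible, $\mu$ is homotopic to the identity relative to $\partial\Sigma$. Hence, each $p'$ is homotopic to $p$ with fixed ends, and each closed curve is null-homotopic.

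By (T1), a closed curve bounds a disk $\Delta$. The arcs $p'$ end on $\partial\Sigma$ and avoid $\partial\Delta$, so they avoid $\Delta$. No subarc of an edge $e$ of $K$ runs inside $\Delta$ between two points of $\partial\Delta$, as $\pi(e)$ would otherwise contain a door of $T$ twice. Thus, each crossing of $e$ with a closed curve comes before or after all its crossings with the arcs $p'$. It follows that the arcs crossed by $e$ correspond to a subpath of $\pi(e)$, which is a concatenation of at most $t(e)$ members of $\cF$. We discard the closed curves.

\paragraph{Drawing the cells.}
There is an isotopy of $\Sigma$ that fixes $\partial\Sigma$ and takes every $p'$ to $p$. Indeed, apply (T1) to one door, cut the surface along it, and repeat; the remaining pairs stay homotopic because the cut surface is $\pi_1$-injective in $\Sigma$. We do not need to compute this isotopy. The overlay of $K$ with the arcs $p'$ already gives the order of the crossings along each door and the embedding of the part of the graph in each cell. By (T2), any drawing with these data is a redrawing.

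Choose the crossing points on each door in the required order. Draw each arc between consecutive doors of the same corridor as a segment. These segments cut the cells, clipped to the box, into convex polygons. In each polygon, subdivide every remaining arc twice, augment the graph and the boundary of the polygon to a triangulation without chords, and apply (T3). Perturb the new vertices so that no link is vertical.

An edge $e$ now consists of at most $t(e)$ monotone arcs, each leading from the first to the last door of a corridor, and of at most $t(e)+1$ arcs with three links inside a cell. Each monotone arc, together with the link before it and the link after it, is a strand whose door sequence is in $\cF$. Each remaining link is a strand that crosses no door. This concludes the proof of Lemma~\ref{le:planar}.

\section{Straightening Compatible Strands}\label{se:helly}

In this section, we prove Theorem~\ref{th:helly}. Let $\Gamma'$ be the given redrawing, and let $I_\sigma$ be the range of a strand $\sigma$.

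\paragraph{General strategy.}
A \emph{profile} is a piecewise linear function with $O(1)$ pieces, which need not be continuous. Inequalities between profiles are only required outside a finite set of abscissae. We will find, for each strand $\sigma$, a profile $g_\sigma$ on $I_\sigma$ such that:
\begin{itemize}
\item[(P1)] if $\sigma$ runs below $\tau$, then $g_\sigma\le g_\tau$ on $I_\sigma\cap I_\tau$;
\item[(P2)] on every vertical line through the interior of $I_\sigma$, both one-sided limits of $g_\sigma$ are joined to $\sigma$ by a vertical segment in $\Omega$.
\end{itemize}
To this end, we pull the strands taut. This preserves their order, but creates long concave and convex chains. We group the chains into disjoint trees, so that each strand follows $O(1)$ trees. Compatibility allows us to replace the branches of a single tree by non-crossing lines. Finally, we truncate these lines so that different trees do not interfere.

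\paragraph{Pulling the strands taut.}
For any two door sequences of strands, fix rational transversals that witness their compatibility. In each door choose a closed segment, its \emph{window}, whose interior contains all the points where these transversals cross the door. The lower end of a window is its \emph{sill} and the upper end is its \emph{lintel}. The \emph{tips} are the vertices of $H$ and two more points, one to the left and one to the right of the whole drawing. Sills, lintels, and tips are called \emph{posts}. We choose the windows so that no sill or lintel lies on a non-vertical line through two other posts. Let $\Lambda_\sigma$ be the set of non-vertical lines that meet the windows of all the doors crossed by $\sigma$. It contains all the transversals fixed for $\sigma$.

Shorten the strands slightly, so that they become disjoint but lose no door and no overlap of positive length between their ranges. Then prolong them in both directions, one at a time, to $x$-monotone curves that end at tips, and otherwise are disjoint and lie in $\Omega$. A curve can be continued between the nearest objects above and below it until it either reaches a cell side that consists of a single tip, or enters the leftmost or rightmost cell, where we lead it to the additional tip. The relation ``runs below'' is acyclic on disjoint $x$-monotone curves (see, e.g.,~\cite{EKL}). We number the strands accordingly.

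Let $f_\sigma$ be the shortest path that joins the two tips of the prolonged strand $\sigma$ through the windows of its doors. It is $x$-monotone and bends only at sills, where its slope decreases, and at lintels, where its slope increases.

\begin{lemma}\label{le:taut}
If $\sigma$ precedes $\tau$, then $f_\sigma\le f_\tau$ on their common range.
\end{lemma}

\begin{proof}
The inequality holds at the ends of the common range, where one of the paths is at a tip. Consider a maximal interval on which $f_\sigma>f_\tau$. At each gate line in it, the two paths use the same window; thus $f_\sigma$ is not at the sill and $f_\tau$ is not at the lintel. Hence, $f_\sigma-f_\tau$ is convex and positive on the interval and vanishes at its ends, a contradiction.
\end{proof}

By Lemma~\ref{le:taut} and the choice of the windows, the union of the paths $f_\sigma$ is a plane straight-line graph $\Pi$. Its vertices are posts, and no post lies in the interior of an edge.

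\paragraph{Chains.}
Consider the vertices of $f_\sigma$ whose abscissae are interior to $I_\sigma$, and let $s\in\Lambda_\sigma$. The sills among them lie on or below $s$, and the lintels lie on or above $s$. Thus, from left to right, an edge from a sill to a lintel has slope at least that of $s$, and an edge from a lintel to a sill has slope at most that of $s$. Since the slope strictly increases at lintels, there is no block of lintels between two sills. Symmetrically, there is no block of sills between two lintels. So the sills form one subpath, and so do the lintels.

If the subpath of sills has an edge, let $[\alpha,\beta]$ be the set of slopes of the lines in $\Lambda_\sigma$. Cut the subpath into at most three \emph{floor chains}, so that the slopes of each chain are all at least $\beta$, all in $[\alpha,\beta]$, or all at most $\alpha$. In each case the following holds.
\begin{itemize}
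\item[(S)] Some line of $\Lambda_\sigma$ has slope at most all the slopes of the chain, or every line of $\Lambda_\sigma$ has slope at least all of them. The same is true with ``at most'' and ``at least'' exchanged.
\end{itemize}
\emph{Ceiling chains} are obtained symmetrically from the lintels.

\paragraph{Trees.}
Chains of different strands can merge and split many times. The next lemma shows that, after a constant number of cuts per chain, they only merge or only split.

\begin{lemma}\label{le:trees}
One can compute pairwise vertex-disjoint rooted subtrees of $\Pi$, called \emph{floor trees}, each with at least one edge, such that:
\begin{itemize}
\item[(i)] in each tree, the paths toward the root all go right or all go left;
\item[(ii)] each path from a leaf to the root is a subpath of a floor chain and avoids the ends of that chain;
\item[(iii)] each floor chain consists of $O(1)$ single edges and $O(1)$ paths contained in floor trees.
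\end{itemize}
\end{lemma}

\begin{proof}
Let $o$ be an inner vertex of some floor chain. Among all such chains take the one whose strand comes last, and let $\prv(o)$ and $\nxt(o)$ be the left and the right neighbor of $o$ on it. By Lemma~\ref{le:taut}, this chain is on or above every other chain that has $o$ as an inner vertex.

Let $o_0,\dots,o_m$ be a floor chain of a strand $\sigma$, from left to right. We claim that there are no indices $0<i<j<m$ such that $p:=\nxt(o_i)\ne o_{i+1}$ and $q:=\prv(o_j)\ne o_{j-1}$. Suppose otherwise. By concavity, the edge $o_ip$ is strictly above the chain to the right of $o_i$, and $qo_j$ is strictly above the chain to the left of $o_j$. By (S) and left-right symmetry, we may assume that some $s\in\Lambda_\sigma$ has slope at least all the slopes of the chain. A sill that is strictly above the chain belongs to a higher door, and hence is strictly above $s$.

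The slope of $o_ip$ is less than that of $\prv(o_i)o_i$, which is at most that of $o_{i-1}o_i$. So $o_ip$ lies on or below $s$. It follows that $p$ lies to the right of the whole chain, and that $o_ip$ passes strictly above $o_j$. On the other hand, if $q$ is not to the right of $o_i$, then $qo_j$ passes strictly above $o_i$; and if it is, then $q$ is strictly above $s$ and hence above $o_ip$. In both cases the two edges cross. This contradicts the planarity of $\Pi$ and proves the claim.

Let $t$ be the first inner index with $\nxt(o_t)\ne o_{t+1}$, or $t=m$ if there is none. Call $o_1,\dots,o_{t-1}$ the \emph{forward part} and $o_{t+1},\dots,o_{m-1}$ the \emph{backward part} of the chain. The chain leaves each vertex $o$ of its forward part toward $\nxt(o)$. By the claim, it enters each vertex $o$ of its backward part from $\prv(o)$.

The edges $oo'$ with $o'=\nxt(o)$ and $o=\prv(o')$ partition the inner vertices of all the floor chains into monotone paths, which we call \emph{tracks}. Split each forward or backward part into maximal subpaths of tracks, and call such a subpath \emph{middle} if it is neither the first nor the last one. A middle subpath of a forward part is a suffix of its track, and it starts at a vertex $p$ that its chain does not enter from $\prv(p)$. A middle subpath of a backward part is a prefix of its track, and it ends at a vertex $q$ that its chain does not leave toward $\nxt(q)$.

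Such a suffix and such a prefix are disjoint. Otherwise, both would contain $p$ and $q$. The first chain would then be strictly below the second one just to the left of $p$, and strictly above it just to the right of $q$, contradicting Lemma~\ref{le:taut}.

Color red the vertices of the middle subpaths of forward parts, and color blue the other vertices of the tracks. Each track consists of a blue prefix and a red suffix, and the middle subpaths of backward parts are blue. Define a rooted forest as follows: the parent of a red vertex $o$ is $\nxt(o)$, provided that this is red, and the parent of a blue vertex $o$ is $\prv(o)$, provided that this is blue. Each forward or backward part splits into at most five directed paths of the forest, which we call \emph{runs}: one formed by all its middle subpaths, and two for each of its first and last subpaths.

Finally, repeatedly take a root $r$ of the remaining forest, and remove the subtree formed by $r$ and by all its descendants that lie on a common run with $r$. The removed subtrees that have an edge are the floor trees. They satisfy (i) and (ii). If we follow a run away from the root and it leaves a subtree, then its next vertex is the root of a later subtree, which contains the entire rest of the run. So each run meets at most two subtrees, and (iii) follows.
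\end{proof}

\emph{Ceiling trees} are defined symmetrically. Their vertices are lintels, so they are disjoint from the floor trees. A \emph{branch} of a tree is a path from a leaf to the root.

\paragraph{Straightening one tree.}
Consider a floor tree $B$ whose root is on the right, at abscissa $x_r$; the other three cases are symmetric. Order the children of each vertex from bottom to top, and number the leaves $v_1,\dots,v_n$ accordingly. Let $P_i$ be the branch of $v_i$ and let $J_i$ be its range. For $i<j$ we have $P_i\le P_j$ on $J_i\cap J_j$, with strict inequality until the two branches merge. Since $v_j$ is a sill, we get the following.

\begin{observation}\label{ob:leaf}
If $i<j$ and the abscissa of $v_j$ is in $J_i$, then $P_i$ passes through a door below that of $v_j$.
\end{observation}

The next lemma is the only place where the compatibility of two different strands is used.

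\begin{lemma}\label{le:lines}
One can compute lines $R_1,\dots,R_n$ such that:
\begin{itemize}
\item[(R1)] on $J_i$, the line $R_i$ is on or above $P_i$ and passes through the same windows;
\item[(R2)] $R_i\le R_j$ on $J_i\cap J_j$, for $i<j$;
\item[(R3)] if $i<n$ and $J_i\not\subseteq J_{i+1}$, then $R_i$ passes through $v_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $i$, choose a chain containing $P_i$ as in Lemma~\ref{le:trees}(ii), and let $\sigma_i$ be its strand. Call an index $i<n$ \emph{secondary} if $P_i$ and $P_{i+1}$ use the same doors on $J_i\cap J_{i+1}$; then $J_i\subseteq J_{i+1}$, by Observation~\ref{ob:leaf}. All other indices, including $n$, are \emph{primary}. If $i$ is primary and $j>i$, then $P_i$ and $P_j$ use different doors somewhere on $J_i\cap J_j$. Otherwise we would have $J_i\subseteq J_j$, and $P_{i+1}$, which lies between the two branches, would use the same doors as $P_i$.

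Let $i<n$ be primary. Suppose that some $s\in\Lambda_{\sigma_i}$ has slope at most all the slopes of the chain of $P_i$. Let $w$ be the vertex where $P_i$ and $P_{i+1}$ merge. Both chains continue to the right of $w$. By Lemma~\ref{le:taut}, the chain of $P_{i+1}$ does so on or above the chain of $P_i$, and hence with slope at least that of $s$. By concavity, $P_{i+1}\le s$ to the left of $w$. Thus $P_i\le P_{i+1}\le s$ on $J_i\cap J_{i+1}$, and $i$ is secondary, a contradiction. By (S), every line of $\Lambda_{\sigma_i}$ has slope at least that of the first edge of $P_i$. On $J_i$, it is therefore on or above the line through this edge. Let $t_i$ be the height of the latter line at $x_r$.

For primary $i<j$, let $s\in\Lambda_{\sigma_i}$ and $s'\in\Lambda_{\sigma_j}$ be the transversals that witness compatibility. Somewhere on $J_i\cap J_j$ the line $s$ uses a lower door than $s'$. Hence, $t_i\le s(x_r)\le s'(x_r)$. Consequently, for each primary $j$ there is a line $s_j\in\Lambda_{\sigma_j}$ with
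\[
s_j(x_r)\ge y_j:=\max\{t_i: i\le j,\ i<n,\ i\text{ primary}\},
\]
where an empty maximum is $-\infty$.

Let $R_n=s_n$. For primary $j<n$, let $R_j$ be the line through $v_j$ and $(x_r,y_j)$. It lies between $P_j$ and $s_j$ on $J_j$, so (R1) holds. For primary $i<j$, we have $R_i\le R_j$ at $x_r$. The same holds at the left end of $J_i\cap J_j$. Indeed, if this is the abscissa of $v_i$, then $R_i=P_i\le P_j\le R_j$ there; otherwise, Observation~\ref{ob:leaf} applies. So (R2) holds for primary indices. Finally, let $R_i=R_{i+1}$ for each secondary $i$, in decreasing order. This preserves (R1) and (R2), and (R3) holds by construction.
\end{proof}

By (R1) and the convexity of the cells, the closed region between $P_i$ and $R_i$ over $J_i$ is contained in $\Omega$. Moreover, every post that is strictly above $P_i$ is on or above $R_i$.

The upper envelope of the lines $R_i$ may have many pieces, but few of them can rise above a line that passes over the leaves.

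\begin{lemma}\label{le:envelope}
Let $\rho_i\le R_i$ be a profile on $J_i$, for $i=1,\dots,n$, such that $\rho_i\le\rho_j$ on $J_i\cap J_j$ for $i<j$. Let $z$ be a linear function on an open interval $I$. Suppose that $z$ is on or above every leaf $v_i$ with $i\le i_0$ whose abscissa is in $I$. Then $\max(z,\rho_1,\dots,\rho_{i_0})$ is a profile on $I$.
\end{lemma}

\begin{proof}
For $x\in I$, let $i(x)$ be the largest $i\le i_0$ with $x\in J_i$, if there is one. The function in the statement equals $\max(z,\rho_{i(x)})$. As all the intervals $J_i$ end at $x_r$, the index $i(x)$ is non-decreasing. A value $i$ other than its first and last one is taken from the abscissa of $v_i$ to that of a leaf $v_j$ with $i<j\le i_0$, and both abscissae are in $I$. Then $J_i\not\subseteq J_{i+1}$, so $R_i$ passes through $v_i$. By Observation~\ref{ob:leaf} and (R1), it passes below $v_j$. Hence, $\rho_i\le R_i\le z$ between the two abscissae. Only two of the $\rho_i$ can thus contribute to the maximum.
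\end{proof}

We apply Lemma~\ref{le:envelope} as follows. Let $W$ be a branch of another tree, or an edge of $\Pi$ that is not in $B$. If the ranges of $P_i$ and $W$ overlap in an interval of positive length, then in its interior $P_i$ is either strictly \emph{under} or strictly \emph{over} $W$. All these overlaps have the same right end. Hence, among the branches that overlap $W$, those under $W$ are the ones with $i\le i_0$, for some $i_0$.

\paragraph{Separating the trees.}
We now write $R_P$ for the line that Lemma~\ref{le:lines} assigns to a branch $P$.

\begin{lemma}\label{le:caps}
For every branch $P$ of every tree, one can compute a profile $\rho_P$ on the range of $P$ such that:
\begin{itemize}
\item[(C1)] $\rho_P$ lies between $P$ and $R_P$;
\item[(C2)] no edge of $\Pi$ without an end in the tree of $P$ passes strictly between $P$ and $\rho_P$;
\item[(C3)] within each tree, $\rho_{P_i}\le\rho_{P_j}$ for $i<j$, where the branches are numbered from bottom to top;
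\item[(C4)] for any two branches, $P(x)<Q(x)$ implies $\rho_P(x)\le\rho_Q(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
We truncate the lines in two rounds. We describe each round for a branch $P$, with range $J$, of a floor tree $B$; ceiling trees are treated symmetrically in the same round.

In the first round, let $\rho'_P$ be the minimum of $R_P$ and of all the edges of $\Pi$ that are over $P$ and have no end in $B$. Clearly, (C1)--(C3) hold for $\rho'$. We show that two edges suffice in this minimum, so that $\rho'_P$ is a profile. An end of such an edge whose abscissa is in $J$ is a post strictly above $P$, and so it is on or above $R_P$. Thus, an edge that is below $R_P$ somewhere on $J$ is below $R_P$ at an end of $J$. Among the edges that are below $R_P$ at the left end of $J$, let $z$ be the lowest one and let $z'$ be another one. Then $z'\ge z$ as long as both are defined. If $z$ ends first, within $J$, then $z'\ge z\ge R_P$ at that abscissa, and $z'$ stays on or above $R_P$ afterwards. So $z'$ can be omitted. The right end of $J$ is symmetric.

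Call two trees \emph{neighbors} if they are joined by a vertical segment that is not on a gate line and whose interior meets no tree. The trees are disjoint connected subsets of the plane, so the graph of neighbors is planar. Orient it so that every out-degree is at most $5$.

In the second round, let $\rho_P$ be the minimum of $\rho'_P$ and of the profiles $\rho'_Q$, where $Q$ ranges over the branches over $P$ of the ceiling trees that are out-neighbors of $B$. We have $\rho'_Q\ge P$ by (C2) for $\rho'$, so (C1)--(C3) still hold. The leaf of such a branch $Q$ is on or above $R_P$, if its abscissa is in $J$. Hence, for each of the at most five out-neighbors, Lemma~\ref{le:envelope}, turned upside down and applied with $z=R_P$, shows that the minimum of $R_P$ and of the relevant $\rho'_Q$ is a profile. Since $\rho'_P\le R_P$, it follows that $\rho_P$ is a profile.

It remains to prove (C4). If $P$ and $Q$ are in the same tree, it follows from (C3). If they are in different floor trees, then $\rho_P\le Q\le\rho_Q$ at $x$; two ceiling trees are symmetric. If $P$ is in a ceiling tree and $Q$ is in a floor tree, then $\rho_P\le P<Q\le\rho_Q$. Finally, let $P$ be in a floor tree $B$ and $Q$ in a ceiling tree $B'$. If an edge of a third tree passes between them at $x$, it separates $\rho_P$ from $\rho_Q$, by (C2). Otherwise, $B$ and $B'$ are neighbors. Depending on the orientation, we have $\rho_P\le\rho'_Q\le\rho_Q$ or $\rho_P\le\rho'_P\le\rho_Q$.
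\end{proof}

\paragraph{Profiles of the strands.}
By Lemma~\ref{le:trees}(iii), the edges of $f_\sigma$ whose ranges overlap $I_\sigma$ can be partitioned into $O(1)$ \emph{sections}. Each section is either a path in a tree or a single edge that belongs to no tree; in the latter case we call it \emph{loose}. A section in a tree may lie on several branches, and we have to choose one of them consistently with the order of the strands. Write $S\prec S'$ if the sections $S$ and $S'$ share an edge and the strand of $S$ precedes that of $S'$.

\begin{lemma}\label{le:assign}
Each section $S$ in a tree can be assigned a branch $P_{\lambda(S)}$ that contains it, so that $S\prec S'$ implies $\lambda(S)\le\lambda(S')$.
\end{lemma}

\begin{proof}
Assume that the root is on the right. Every section then runs toward the root from its left end, which we call its start. The branches that contain $S$ have consecutive indices; let $\low(S)$ be the smallest one. Let $\lambda(S)$ be the maximum of $\low(S_0)$ over all sequences $S_0\prec\dots\prec S_t=S$ with $t\ge0$. This function is monotone, and $\lambda(S)\ge\low(S)$.

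Suppose that, for some sequence, $\low(S_0)$ exceeds the index of every branch that contains $S$. Then the starts of $S_0$ and $S$ are incomparable in the tree. They reach their lowest common ancestor through edges $a$ and $b$, respectively, where $a$ is above $b$. Let $E_a$ consist of $a$ and of the edges that descend from it, and define $E_b$ likewise. No section meets both sets.

Let $S_i$ be the last section with an edge in $E_a$. It shares an edge outside $E_a$ with $S_{i+1}$, so it contains $a$. Let $S_j$ be the first section after $S_i$ with an edge in $E_b$. It shares an edge outside $E_b$ with $S_{j-1}$, so it contains $b$. The strand of $S_i$ precedes that of $S_j$, but $a$ is above $b$. This contradicts Lemma~\ref{le:taut}.
\end{proof}

We now define $g_\sigma$ section by section, and restrict it to $I_\sigma$. On a section $S$ in a tree, let $g_\sigma=\rho_P$, where $P=P_{\lambda(S)}$. On a loose edge $z$, let $A_z$ be the maximum of $\rho_P$ over all the branches under $z$, and let $U_z$ be the minimum of $\rho_Q$ over all the branches over $z$; empty extrema are $-\infty$ and $+\infty$, respectively. By (C4), we have $A_z\le U_z$. Let $g_\sigma(x)$ be the point of $[A_z(x),U_z(x)]$ closest to $z(x)$, that is,
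\[
g_\sigma=\max(z,A_z)+\min(z,U_z)-z .
\]
By (C1) and (C2), only the floor trees that contain an end of $z$ affect $\max(z,A_z)$, and only the ceiling trees that contain an end of $z$ affect $\min(z,U_z)$. There are at most two such trees, so $g_\sigma$ is a profile by Lemma~\ref{le:envelope}.

To verify (P1), let $\sigma$ run below $\tau$ at an abscissa $x$ not on a gate line. Then $f_\sigma(x)\le f_\tau(x)$. Suppose first that the two paths use the same edge. If it is loose, the two profiles coincide; otherwise, they are ordered by Lemma~\ref{le:assign} and (C3). Suppose now that they use different edges. If both are in trees, (C4) applies. If exactly one is loose, the inequality follows from the definition of $A_z$ or $U_z$. If both are loose, say $z(x)<z'(x)$, then $A_z\le A_{z'}$ and $U_z\le U_{z'}$ at $x$, and the inequality follows again.

As for (P2), over $I_\sigma$ the path $f_\sigma$ runs through the same cells and doors as $\sigma$. Wherever $g_\sigma\ne f_\sigma$, both values lie between $P$ and $R_P$, for some branch $P$. There are finitely many such regions, and they are closed and contained in $\Omega$. Hence, the one-sided limits of $g_\sigma$ are joined to $f_\sigma$, and thus to $\sigma$, by vertical segments in $\Omega$.

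\paragraph{From profiles to a drawing.}
Let $X$ be the set of abscissae of the vertices of $G$, of the ends of the strands, and of the breakpoints of the profiles. Choose $\eta>0$ and then $\varepsilon>0$ sufficiently small. Outside the $\eta$-neighborhood of $X$, draw the $i$-th strand $\sigma$ as the graph of $g_\sigma+i\varepsilon$. For each $x_0\in X$ in the interior of $I_\sigma$, join the points of $\sigma$ at $x_0-\eta$ and $x_0+\eta$ by a segment. This creates no bend unless $x_0$ is a breakpoint of $g_\sigma$.

By (P1) and (P2), the parts drawn so far have the same vertical order, among themselves and with respect to $\Gamma_H$, as in $\Gamma'$. On each line $x=x_0$ with $x_0\in X$, insert the vertices of $G-H$ and the other ends of strands that are not in $H$, so that the vertical order on this line is also that of $\Gamma'$. Join each strand to its ends by segments. Now every vertical line meets the new drawing and $\Gamma'$ in the same order. Hence, the new drawing is planar, and moving its points vertically gives an isotopy to $\Gamma'$ that fixes $\Gamma_H$. Every strand has $O(1)$ links.

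\paragraph{Running time.}
Only the door sequences and the vertical order of the prolonged strands are needed, and they are found by sweeping over the gate lines. The paths $f_\sigma$ are shortest paths in simple polygons. The remaining steps involve polynomially many chains, branches, and lines. The transversals solve linear programs of polynomial size, and the ends of each window only have to avoid polynomially many values. All other lines and breakpoints are obtained from these by a bounded number of arithmetic operations. Thus, all the numbers, including $\eta$ and $\varepsilon$, can be chosen with polynomially many bits. This concludes the proof of Theorem~\ref{th:helly}.

\section{Conclusions and Open Questions}\label{se:conclusions}

In this paper, we showed that a partial planar drawing can be extended, in any prescribed isotopy class, with a number of links that is optimal up to a constant factor. For connected partial drawings, the same holds for any prescribed embedding.

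We made no attempt to optimize the constant, which is large. Determining its best value seems to us the most interesting next step. In particular, if a plane graph has a straight-line drawing inside a given simple polygon, can a drawing with one bend per edge be found in polynomial time? Does the total number of links admit an approximation scheme? Our algorithm also relies on knowing the topology of the solution. Is a constant factor still achievable if $H$ is biconnected and the embedding is variable, a setting in which the exact problem is NP-hard~\cite{ACD}? Finally, our running time is a polynomial of high degree, and a combinatorial replacement for the linear program would be valuable.

\end{document}
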